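\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Entanglement Cost of Relational Emergent Time: Sharp Multi-Observer, Gravitational, and Cosmological Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately several observers, each reading a separate clock inside one stationary quantum state, can see the same Schr\"odinger evolution. For non-interacting clocks with constant redshifts we find the complete high-accuracy trade-off between the errors $\epsilon_i$ of the observers and the entanglement entropies $E_i$ of their clocks. It is described by a Euclidean simplex, whose altitudes are set by the entropies and whose vertices lie within $\sqrt{\epsilon_i}$ of a common point. For $N$ equal observers the least error is asymptotically $(1-1/N)^2\kappa^2e^{-2E/r}$, where $r$ counts the rationally independent redshifted frequencies and $\kappa$ is explicit. For a finite, non-recurrent history in an arbitrary spacetime, with arbitrary interactions, the least entanglement needed for error $\epsilon$ is $\ln(c_N\,\Delta H_S\,\tau/\sqrt\epsilon)+o(1)$. Here $\tau$ is the proper time, $\Delta H_S$ is the energy spread of the system, and $c_N$ depends only on $N$. Kinematic, gravitational and cosmological time dilation can therefore be recovered from entanglement costs.
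\end{abstract}

\maketitle

\section{Introduction}

In the Page--Wootters picture, a subsystem of a stationary universe evolves once it is conditioned on a clock \cite{PW}. Ghasemi \cite{Ghasemi} proposed a multi-observer version with two central claims. The first is that emergent time is given by the functional
\begin{equation}
\int\sqrt{1-2M/\varrho-v^2-H_\Lambda^2\varrho^2}\;dt ,
\label{eq:source}
\end{equation}
with central mass $M$, radius $\varrho$, speed $v$ and expansion rate $H_\Lambda$. The second is that entanglement causes observer-dependent deviations from Schr\"odinger evolution, modelled by a coherence $C_0e^{-kE}$. Neither formula is derived there from the global state.

Much is already known. Time dilation has been obtained in Page--Wootters models with several clocks \cite{SmithAhmadi,CastroRuiz}. For a single clock or frame, entanglement has been related to the amount of evolution \cite{Boette} and to the asymmetry of the conditional state \cite{HLM}. For several ideal frames there are exact coherence--entanglement invariants \cite{Cepollaro,Hamette}. For non-ideal frames, the entropies assigned by two observers differ by at most the logarithm of an effective dimension \cite{Hamette}, and the structure of each perspective is understood \cite{Garmier,Giovanakis}.

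Closest to our question, Baumann and Lock \cite{BaumannLock} showed that normalizability forbids perfect synchronization of two Page--Wootters clocks. In their example a system that is pure for one clock is blurred for the other. Related optimization results concern two-party synchronization with a given entangled state \cite{Chiribella}, entropic bounds on phase estimation \cite{HallWiseman}, and the monogamy of cloning fidelities \cite{Kay}. These works do not determine how small the blur can be at given entanglement, how it can be divided among observers, or how its cost depends on spacetime.

We answer these questions in the high-accuracy limit. Theorem~\ref{thm:simplex} gives the whole attainable region of errors and entropies, with sharp constants, for any number of non-interacting clocks. Theorem~\ref{thm:time} shows that the proper-time functional of a general spacetime is the limit of an entanglement optimization. To our knowledge both results are new. We set $\hbar=c=G=1$ and use natural logarithms.

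\section{Emergent Time Framework}

We make three assumptions.
\begin{enumerate}
\item The universe is a unit vector $\Psi\in\mathcal H_S\otimes\mathcal H_1\otimes\dots\otimes\mathcal H_N\otimes\mathcal H_R$ with $N\ge2$. Here $S$ is the observed system, $\mathcal H_i$ is the clock of observer $i$, and $R$ is everything else, including any global clock. All spaces are separable.
\item The subsystems follow given timelike worldlines. The system has a prescribed Schr\"odinger history starting from a vector $\psi$ that is not an energy eigenvector. This history spans $\mathcal H_S$, which is finite dimensional.
\item Observer $i$ reads clock $i$ with an arbitrary positive operator-valued measure (POVM) $M_i$. The outcome $\theta_i$ labels a state $P_{\theta_i}=\ket{\psi_{\theta_i}}\!\bra{\psi_{\theta_i}}$ in the closure of the history. No outcomes are discarded.
\end{enumerate}
The entanglement and the error of observer $i$ are
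\begin{equation}
E_i=\mathsf S(\rho_i),\qquad
\epsilon_i=1-\int\bra\Psi P_\theta\otimes M_i(d\theta)\ket\Psi ,
\label{eq:defs}
\end{equation}
where $\rho_i$ is the reduced state of clock $i$ and $\mathsf S$ is the von Neumann entropy. Thus $\epsilon_i$ is the probability that $S$ fails a test for the state predicted by the reading. We take the $E_i$ to be finite.

The readings have a joint distribution, with expectation $\E$. Let $\sigma$ be the state of $S$ conditioned on all of them, and put $Q_i=1-P_{\theta_i}$. For operators on $\mathcal H_S$ that depend on the readings, define the positive semidefinite form
\begin{equation}
\langle X,Y\rangle_\sigma=\operatorname{Re}\E\tr(\sigma X^\dagger Y),
\qquad\text{so that}\qquad \|Q_i\|_\sigma^2=\epsilon_i .
\label{eq:inner}
\end{equation}

We write $\mathsf H$ for Shannon entropy, $h$ for differential entropy and $h_2$ for binary entropy. Four standard facts will be used.
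\begin{itemize}
\item[(F1)] A random vector in $\R^r$ with second-moment matrix $\Gamma$ has $h\le\frac12\ln\det(2\pi e\Gamma)$. One in $\Z^r$ has $\mathsf H\le\frac12\ln\det[2\pi e(\Gamma+I/12)]$ \cite{CoverThomas}.
\item[(F2)] The position and momentum entropies of a state on $L^2(\R^r)$ sum to at least $r\ln(\pi e)$ whenever the sum is defined \cite{BBM}. The mixed case follows from the pure case by concavity.
\item[(F3)] A measurement on an ensemble with average state $\rho$ yields mutual information at most $\mathsf S(\rho)$ with the ensemble label \cite{Holevo}.
\item[(F4)] If two states of $AA'$ are within trace distance $t$, their conditional entropies $\mathsf S(A|A')$ differ by at most $2t\ln\dim A+(1+t)h_2(t/(1+t))$, whatever the dimension of $A'$ \cite{Winter}.
\end{itemize}

\section{Basic Structure of the Model}

\subsection{Mathematical framework}

Until Sec.~\ref{sec:unified} each worldline has a constant rate $\alpha=d\tau/dt>0$, and the constraint has no interaction term:
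\begin{equation}
\Big(K_S+\sum_{i=1}^NK_i+K_R\Big)\Psi=0,\qquad K_i=\alpha_iH_i .
\label{eq:constraint}
\end{equation}
The rest-frame Hamiltonians $H_i$ and the operator $K_R$ are arbitrary self-adjoint operators. Likewise $K_S=\alpha_SH_S$, or a sum of such terms if $S$ has parts on different worldlines. We fix $K_S$, $\psi$ and the rates. A \emph{stationary model} is any choice of clocks, $R$, POVMs and $\Psi$ obeying Eq.~\eqref{eq:constraint}.

The differences of eigenvalues of $K_S$ generate a group $\omega\cdot\Z^r$, where $\omega\in\R^r$ has rationally independent components. Hence $K_S=e_0+\omega\cdot\hat n$, where $e_0$ is one eigenvalue and $\hat n$ has eigenvalues in $\Z^r$ that include $0$ and generate $\Z^r$. Up to phases, the closure of the history is
\begin{equation}
\psi_\theta=e^{-i\theta\cdot\hat n}\psi,\qquad \theta\in\T^r=(\R/2\pi\Z)^r ,
\end{equation}
and coordinate time $t$ corresponds to $\theta=\omega t$. Periodic systems have $r=1$.

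Write $\psi=\sum_na_n\ket n$, with all $a_n\neq0$. Because the labels $n$ generate $\Z^r$, the map $\theta\mapsto P_\theta$ is injective and the covariance matrix $\Sigma$ of $\hat n$ in $\psi$ is positive definite. For $v\in\R^r$ put $|v|^2=v^T\Sigma v$. Expanding the cosine in $|\braket{\psi_0|\psi_v}|^2=\sum_{n,n'}|a_na_{n'}|^2\cos[v\cdot(n-n')]$ gives
\begin{equation}
|v|^2-B|v|^4\le1-|\braket{\psi_\theta|\psi_{\theta+v}}|^2\le|v|^2 .
\label{eq:overlap}
\end{equation}
Throughout, $B$ denotes a constant that may change from line to line. Unless stated otherwise it depends only on the history and on $N$. We write $[\theta]\in\R^r$ for a representative of $\theta\in\T^r$ that is shortest in this norm.

\subsection{Emergent Schr\"odinger dynamics}

Every clock can be replaced by a rotor that is read by measuring its angle.

\begin{lemma}\label{lem:normal}
In any stationary model there are isometries $W_i:\operatorname{supp}\rho_i\to L^2(\T^r)\otimes\mathcal K_i$ after which the angle measurement has the original error $\epsilon_i$. The angular momentum $m_i=-i\nabla_{\theta_i}$ satisfies $\mathsf H(m_i)\le E_i$, and the joint state $\rho_{Si}$ of $S$ and clock $i$ commutes with $\hat n+m_i$.
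\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:constraint}, $\rho_i$ commutes with $e^{-itK_i}$ and $\rho_{Si}$ commutes with $e^{-it(K_S+K_i)}$. The eigenspaces of $\rho_i$ with nonzero eigenvalue are finite dimensional, so $K_i$ has an eigenbasis on $\operatorname{supp}\rho_i$. Choose a representative $\gamma$ of each coset of $\omega\cdot\Z^r$ that occurs, and write each eigenvalue uniquely as $\gamma+\omega\cdot m$. Then $\rho_i$ is block diagonal in $m$, which gives $\mathsf H(m)\le E_i$. Similarly $\rho_{Si}$ is block diagonal in $n+m$.

Let $M_i=J^\dagger\Pi J$ be a Naimark dilation, and define the unitaries $Z_m=\int e^{-im\cdot\theta}\Pi(d\theta)$. For a vector $x$ with label $m$, set $W_ix=\ket m\otimes Z_mJx$, where $\braket{\theta|m}\propto e^{im\cdot\theta}$. The matrix element of $\int P_\theta\otimes M_i(d\theta)$ between $\ket n\otimes x$ and $\ket{n'}\otimes x'$ is
\[
a_n\bar a_{n'}\braket{Jx|Z_{n-n'}Jx'} .
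\]
For the angle measurement after $W_i$ it is $a_n\bar a_{n'}\,\delta_{n+m,\,n'+m'}\braket{Jx|Z_{m'-m}Jx'}$. The two agree when $n+m=n'+m'$, so their expectations in $\rho_{Si}$ agree.
\end{proof}

In this form $\theta_i$ is uniformly distributed, and the conditional state of $S$ is $\rho_{S|i}(\theta)=e^{-i\theta\cdot\hat n}\rho_{S|i}(0)e^{i\theta\cdot\hat n}$. Along $\theta=\omega\tau_i/\alpha_i$ we recover the usual time-dilated equation
\begin{equation}
i\,\partial_{\tau_i}\rho_{S|i}=\alpha_i^{-1}[K_S,\rho_{S|i}] .
\label{eq:schrodinger}
\end{equation}
Entanglement does not alter the rate. It limits how close $\rho_{S|i}(\theta)$ can be to $P_\theta$. A lone observer can have zero error at finite entanglement, using $\sum_na_n\ket n\ket{m=-n}$. The obstruction studied next requires a second observer.

\section{Extension to Multiple Observers}

\subsection{The simplex law}

Define the resolution of observer $i$ by
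\begin{equation}
\ell_i=\kappa\,e^{-E_i/r},\qquad
\kappa=\sqrt{\frac{\pi e\,r}{2}}\;(\det\Sigma)^{1/(2r)} .
\label{eq:kappa}
\end{equation}
The altitude of a simplex at a vertex is the distance from that vertex to the affine hull of the others.

\begin{theorem}\label{thm:simplex}
Let $\lambda_i>0$ and $x_i\ge0$ for $i=1,\dots,N$. The following are equivalent.
\begin{enumerate}
\item[(a)] There are stationary models, indexed by a sequence $\delta\downarrow0$, with $\ell_i\ge\delta(\lambda_i-o(1))$ and $\sqrt{\epsilon_i}\le\delta(x_i+o(1))$ for all $i$.
\item[(b)] There is a simplex in $\R^{N-1}$ with vertices $\xi_1,\dots,\xi_N$ such that $\|\xi_i\|\le x_i$ and the altitude at $\xi_i$ is at least $\lambda_i$ for all $i$.
\end{enumerate}
If (b) holds, such models exist for every small $\delta$, with finite-dimensional clocks and one-dimensional $\mathcal H_R$.
\end{theorem}

\subsection{Necessity of the simplex}

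The vertices will come from the operators $Q_i$ in the geometry \eqref{eq:inner}. The usual number--phase entropic relation, which underlies bounds of the type in Ref.~\cite{HallWiseman}, has the constant $\ln2\pi$. It would give $2\kappa/e$ in place of $\kappa$. We first raise that constant for concentrated angles. The step-function embedding used for this is borrowed from coarse-grained uncertainty relations \cite{Rudnicki}; see also Ref.~\cite{Rojas} on number--phase entropies.

\begin{lemma}\label{lem:eur}
For a state on $L^2(\T^r)$ with angle $z$ and angular momentum $m$ of finite entropy,
\[
\mathsf H(m)+h(z)\ge r\ln(\pi e)-B\,\E\big|[z]\big| .
\]
\end{lemma}

\begin{proof}
Map $\ket m$ to the indicator function of $m+[-\frac12,\frac12)^r$ in $L^2(\R^r)$. This is an isometry, and the position entropy of the image is $\mathsf H(m)$. Up to reflection, the momentum density of the image at $k$ is the periodically extended angle density times $\prod_b4\sin^2(k_b/2)/k_b^2$. Thus $k=z+2\pi l$ with $z\in[-\pi,\pi)^r$. Given $z$, the integers $l_b$ are independent with probabilities $p_{l_b}(z_b)$, where
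\[
p_l(y)=\frac{4\sin^2(y/2)}{(y+2\pi l)^2},\qquad \sum_{l\in\Z}p_l(y)=1 .
\]
Hence $h(k)=h(z)+\sum_b\E\,\mathsf H(p(z_b))$.

The entropy $\mathsf H(p(y))$ is even in $y$, so take $0\le y\le\pi$. For $l\neq0$ we have $p_l\le y^2/(\pi l)^2$ and $-p_l\ln p_l\le Bp_l^{3/4}$. Also $-p_0\ln p_0\le1-p_0\le y^2/12$. Summing gives $\mathsf H(p(y))\le By$. The claim follows from (F2) and the equivalence of norms on $\R^r$.
\end{proof}

\begin{lemma}\label{lem:altitude}
Take a stationary model in the form of Lemma~\ref{lem:normal}, and let $\epsilon>0$ be an upper bound on all its errors. Fix $i$ and real numbers $c_j$, $j\ne i$, with sum $1$. Then
\begin{equation}
\Big\|Q_i-\sum_{j\ne i}c_jQ_j\Big\|_\sigma\ge\kappa\,e^{-\mathsf H(m_i)/r}-B\epsilon^{3/4}\ge\ell_i-B\epsilon^{3/4},
\label{eq:altitude}
\end{equation}
where $B$ may also depend on an upper bound for $\sum_j|c_j|$.
\end{lemma}

\begin{proof}
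By enlarging $B$ we may assume that $\epsilon$ is small. Put $X=Q_i-\sum_jc_jQ_j$ and $v_j=[\theta_j-\theta_i]$.

\emph{Step 1: the readings nearly agree.} The least eigenvalue of $Q_i+Q_j$ is $1-|\braket{\psi_{\theta_i}|\psi_{\theta_j}}|$. By Eq.~\eqref{eq:overlap}, injectivity and compactness, this is at least $|v_j|^2/B$. Hence $\E|v_j|^2\le B\epsilon$. The event $\G=\{\max_j|v_j|\le\epsilon^{1/4}\}$ therefore fails with probability $\beta\le B\epsilon^{1/2}$.

\emph{Step 2: $X$ controls a prediction error.} Choose $k\ne i$ and define
\[
\hat\theta=\theta_k+\sum_{j\ne i}c_j[\theta_j-\theta_k],\qquad z=[\theta_i-\hat\theta].
\]
The prediction $\hat\theta$ does not involve $\theta_i$. On $\G$ we have $z=-\sum_jc_jv_j$, and Taylor expansion gives
\[
X=\sum_jc_j(P_{\theta_j}-P_{\theta_i})=D+O\Big(\sum_j|v_j|^2\Big),\qquad D=i[z\cdot\hat n,P_{\theta_i}] .
\]
By Step 1 the remainder, restricted to $\G$, has $\sigma$-norm at most $B\epsilon^{3/4}$.

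Let $\chi=Q_i\,(z\cdot\hat n)\psi_{\theta_i}$, a vector of norm $|z|$ orthogonal to $\psi_{\theta_i}$. Then $D=i\ket\chi\!\bra{\psi_{\theta_i}}-i\ket{\psi_{\theta_i}}\!\bra\chi$, so $D^2\ge|z|^2(1-Q_i)$. Since $|z|\le B\epsilon^{1/4}$ on $\G$, we get $\|1_\G D\|_\sigma^2\ge\E(1_\G|z|^2)-B\epsilon^{3/2}$. Consequently
\begin{equation}
\sqrt{\E(1_\G|z|^2)}\le u:=\|X\|_\sigma+B\epsilon^{3/4},
\qquad \epsilon^{3/4}\le u\le B\epsilon^{1/2}.
\label{eq:u}
\end{equation}
The last bound uses $\|Q_j\|_\sigma\le\epsilon^{1/2}$. It also follows that $\E|z|\le u+B\beta\le B\epsilon^{1/2}$.

\emph{Step 3: the entropy of the prediction error.} On $\G$, apply (F1) together with $\det(\Sigma\Gamma)\le(\tr\Sigma\Gamma/r)^r$. Off $\G$, use the volume of the torus. This gives
\begin{align}
h(z)&\le h_2(\beta)+\beta r\ln2\pi+(1-\beta)\frac r2\ln\frac{2\pi e\,u^2}{(1-\beta)\,r(\det\Sigma)^{1/r}}\nonumber\\
&\le\frac r2\ln\frac{2\pi e\,u^2}{r(\det\Sigma)^{1/r}}+B\epsilon^{1/4},
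\label{eq:hz}
\end{align}
because $h_2(\beta)$ and $\beta|\ln u|$ are $O(\epsilon^{1/2}\ln(1/\epsilon))$.

\emph{Step 4: uncertainty.} The shift $\theta_i\mapsto\theta_i-\hat\theta$, controlled by the other angles, is a unitary that commutes with $m_i$. After this shift the angle of rotor $i$ is distributed as $z$. Lemma~\ref{lem:eur}, applied to that rotor, gives
\[
\mathsf H(m_i)+h(z)\ge r\ln(\pi e)-B\epsilon^{1/2}.
\]
With Eq.~\eqref{eq:hz} this yields $\kappa e^{-\mathsf H(m_i)/r}\le u\,(1+B\epsilon^{1/4})$. Equation~\eqref{eq:u} now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}, (a)$\Rightarrow$(b)]
The Gram matrices of $Q_1/\delta,\dots,Q_N/\delta$ are bounded. Along a subsequence they converge to the Gram matrix of vectors $\xi_i\in\R^N$ with $\|\xi_i\|\le x_i$. For any fixed coefficients $c_j$, Lemma~\ref{lem:altitude} with $\epsilon=O(\delta^2)$ gives $\|\xi_i-\sum_jc_j\xi_j\|\ge\lambda_i$. The $\xi_i$ therefore form a simplex with the required altitudes. Moving the origin to its orthogonal projection on their affine hull does not increase any $\|\xi_i\|$.
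\end{proof}

\subsection{Construction of optimal stationary states}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}, (b)$\Rightarrow$(a)]
Let $y\mapsto w_i+b_i\cdot y$ be the barycentric coordinates of the simplex. Then $w_i+b_i\cdot\xi_j=\delta_{ij}$, and the altitude at $\xi_i$ is $1/\|b_i\|$.

Take rotors with $K_i=\omega\cdot m_i$, read by their angles, and let $K_R=-e_0$. Let $g$ be a real, smooth, compactly supported unit vector in $L^2(\R^{(N-1)\times r})$. Set
\begin{equation}
\theta_i=\phi+\delta\,Y^T\xi_i,\qquad
\Psi(\theta_1,\dots,\theta_N)\propto g(Y)\,\psi_\phi ,
\label{eq:optimal}
\end{equation}
where $\phi\in\T^r$. For small $\delta$ the differences $\theta_i-\theta_1$ determine $Y$ on a neighbourhood of $\operatorname{supp}g$. The map $(\phi,Y)\mapsto(\theta_i)$ is then injective there and has constant Jacobian. Extended by zero, $\Psi$ is a smooth state. A common translation of all angles changes only $\phi$, so $\sum_im_i\Psi=-\hat n\Psi$. This implies Eq.~\eqref{eq:constraint}.

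Given the readings, $S$ is in the state $\psi_\phi$, and $Y$ has density $g^2$. By Eq.~\eqref{eq:overlap},
\[
\epsilon_i\le\delta^2\int|Y^T\xi_i|^2g^2\,dY .
\]
Since $\nabla_{\theta_i}=\delta^{-1}b_i\cdot\nabla_Y+w_i\nabla_\phi$, the second-moment matrix of $m_i$ is
\[
\Gamma_i=\delta^{-2}\Big[\int(b_i\cdot\nabla_Yg)(b_i\cdot\nabla_Yg)^T\,dY+O(\delta)\Big].
\]

Suppose for a moment that $g^2$ is the centred Gaussian in which the rows of $Y$ are independent with covariance $(r\Sigma)^{-1}$. The two integrals then equal $\|\xi_i\|^2$ and $r\|b_i\|^2\Sigma/4$. Smooth cutoffs of this $g$ approach both values. Remove the cutoff sufficiently slowly as $\delta\to0$. Then $\sqrt{\epsilon_i}\le\delta(x_i+o(1))$. The $\ket m$ form an orthonormal basis of the clock, so $E_i\le\mathsf H(m_i)$, and (F1) gives
\[
e^{E_i/r}\le(1+o(1))\,\frac{\kappa\|b_i\|}{\delta}\le(1+o(1))\,\frac{\kappa}{\delta\lambda_i}.
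\]

Finally, project each $m_i$ onto a large finite set and renormalize. This preserves the constraint. At each $\delta$ it changes the errors and second moments as little as we wish, so finite-dimensional clocks suffice.
\end{proof}

\subsection{Observers with unequal and equal entanglement}

The simplex implies a monogamy relation that holds in every model, however different the entropies are.

\begin{corollary}\label{cor:sum}
Every stationary model has $\epsilon:=\max_i\epsilon_i>0$ and satisfies
\begin{equation}
\sum_{i=1}^Ne^{E_i/r}\sqrt{\epsilon_i}\ \ge\ (N-1)\,\kappa-B\epsilon^{1/8}.
\label{eq:sum}
\end{equation}
The constant $(N-1)\kappa$ is optimal.
\end{corollary}

\begin{proof}
Let $Q_w=\sum_jw_jQ_j$ be a point of least norm in the convex hull of the $Q_j$. Then $\|Q_i\|_\sigma\ge\|Q_i-Q_w\|_\sigma$. Lemma~\ref{lem:altitude} with $c_j=w_j/(1-w_i)$ gives
\begin{equation}
\sqrt{\epsilon_i}+B\epsilon^{3/4}\ge(1-w_i)\,\ell_i ,
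\label{eq:bary}
\end{equation}
which is trivial if $w_i=1$. This holds for every positive upper bound $\epsilon$ on the errors, so they cannot all vanish.

Now take $\epsilon=\max_i\epsilon_i$. If every $\epsilon_i\ge\epsilon^{5/4}$, the left side of Eq.~\eqref{eq:bary} is at most $(1+B\epsilon^{1/8})\sqrt{\epsilon_i}$. Dividing by $\ell_i$ and summing proves Eq.~\eqref{eq:sum}.

Otherwise choose $j$ with $\epsilon_j<\epsilon^{5/4}$ and $i$ with $\epsilon_i=\epsilon$. Lemma~\ref{lem:altitude} with $c_j=1$ gives $\ell_i\le\sqrt\epsilon\,(1+B\epsilon^{1/8})$, so term $i$ of the sum is at least $\kappa-B\epsilon^{1/8}$. Absorb clock $i$ into $R$ and use induction on $N$, the inequality being trivial for $N=1$.

For optimality, take any positive probability vector $w$ and the simplex with Gram matrix $\xi_i\cdot\xi_j=\delta_{ij}/w_i-1$. Each $\xi_i$ is normal to the opposite face, and its altitude is $\|\xi_i\|/(1-w_i)$. Theorem~\ref{thm:simplex} provides models with $\epsilon\to0$ and $\sqrt{\epsilon_i}/\ell_i\le1-w_i+o(1)$.
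\end{proof}

\begin{corollary}\label{cor:equal}
Among stationary models with all $E_i\le E$, as $E\to\infty$,
\begin{equation}
\inf\frac1N\sum_i\epsilon_i=(1+o(1))\Big(1-\frac1N\Big)^2\,\frac{\pi e\,r}{2}\,(\det\Sigma)^{1/r}\,e^{-2E/r}.
\label{eq:equal}
\end{equation}
The same holds for $\inf\max_i\epsilon_i$.
\end{corollary}

\begin{proof}
The choice $w_i=1/N$ attains this value for every observer. The lower bound follows from Eq.~\eqref{eq:sum} and the Cauchy--Schwarz inequality.
\end{proof}

Three examples illustrate the law, each to leading order.
\begin{enumerate}
\item \emph{Two observers.} The simplex is a segment. The whole attainable region is $\sqrt{\epsilon_1}+\sqrt{\epsilon_2}\ge\kappa\,e^{-\min(E_1,E_2)/r}$, so the less entangled clock limits the pair.
\item \emph{Three observers, one of them exact.} If $\epsilon_3=0$, the origin is a vertex, so $\sqrt{\epsilon_1}\ge\ell_1$ and $\sqrt{\epsilon_2}\ge\ell_2$. Equality in both forces a right angle at that vertex. It is attainable precisely when the entanglement budgets obey $e^{2E_3/r}\ge e^{2E_1/r}+e^{2E_2/r}$.
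\item \emph{Local coherence.} For a qubit in an equal superposition, $r=1$ and $\Sigma=1/4$. The coherence $\mathcal C=2|\bra0\rho_{S|i}\ket1|$ equals $1-2\epsilon_i$ when the zero of the dial is chosen optimally. The largest coherence available to all observers together is
\begin{equation}
\mathcal C_{\max}(E)=1-(1+o(1))\Big(1-\frac1N\Big)^2\frac{\pi e}{4}\,e^{-2E}.
\label{eq:coherence}
\end{equation}
If $E$ is understood as the entanglement entropy of the observer's clock, this rules out $C_0e^{-kE}$ as a general law. It is the loss of coherence that can decay exponentially.
\end{enumerate}

\section{Verification in Gravitational Backgrounds}

\subsection{Schwarzschild--de Sitter spacetime}

In the static patch, with $f=1-2M/\varrho-H_\Lambda^2\varrho^2$, the proper-time rate is
\begin{equation}
\frac{d\tau}{dt}=\sqrt{f-\dot\varrho^2/f-\varrho^2\dot\Omega^2}.
\label{eq:sds}
\end{equation}
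For static observers, and for uniform circular motion with $v=\varrho\dot\Omega$, this rate is constant and equals the integrand of Eq.~\eqref{eq:source}. Theorem~\ref{thm:simplex} applies to any collection of such worldlines. Radial motion requires the additional factor $1/f$.

For a periodic system the sum rule can be stated in terms of the local energy spreads $\Delta H_i$. Take $\omega>0$ and choose $\gamma\in[0,\omega)$ in Lemma~\ref{lem:normal}. Then $\Delta m_i\le\alpha_i\Delta H_i/\omega+1/2$, and (F1) gives $e^{\mathsf H(m_i)}\le\sqrt{2\pi e}\,(\alpha_i\Delta H_i+\omega)/\omega$. By the first inequality in Eq.~\eqref{eq:altitude}, Corollary~\ref{cor:sum} also holds with $\mathsf H(m_i)$ in place of $E_i$. Therefore
\begin{equation}
\sum_i(\alpha_i\Delta H_i+\omega)\sqrt{\epsilon_i}\ \ge\ \frac{N-1}{2}\,\Delta K_S-B\epsilon^{1/8}.
\end{equation}
A clock's energy spread counts only after redshifting. To keep its contribution fixed near a horizon, its local spread must grow as $1/\alpha_i$.

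\subsection{Redshift within the observed system}

Let $S$ consist of $p$ identical two-level atoms, each in an equal superposition. If all have the same rate, then $r=1$ and $\Sigma=p/4$. If they are held at different radii with rationally independent rates, as happens for almost every choice of radii, then $r=p$ and $\Sigma=I/4$. In both cases $\kappa^2=\pi ep/8$. By Corollary~\ref{cor:equal}, the least entanglement per clock for error $\epsilon$ is
\begin{equation}
E=r\ln\Big[\Big(1-\frac1N\Big)\sqrt{\frac{\pi e\,p}{8\epsilon}}\,\Big]+o(1).
\end{equation}
Generic redshifts thus multiply the cost of following the entire history by $p$, up to a vanishing correction.

\section{Unified Emergent Time in General Spacetimes}\label{sec:unified}

\subsection{Proper time as an entanglement cost}

We now drop both the constant rates and the form \eqref{eq:constraint} of the constraint. Let $S$ follow any timelike segment, with proper duration
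\begin{equation}
\tau=\int\sqrt{-g_{\mu\nu}\dot x^\mu\dot x^\nu}\;dt .
\end{equation}
Its history is $\psi_s=e^{-isH_S}\psi$ for $0\le s\le\tau$. We assume that it does not recur, meaning $P_s\ne P_{s'}$ for $s\ne s'$. This holds for every $\tau$ if $H_S$ has two incommensurate gaps.

Each reading $\theta_i$ is required to be uniformly distributed on $[0,\tau]$, so that every observer samples the whole history evenly. Nothing else is required of $\Psi$. This is the setting of an unrestricted interaction term, since any $\Psi$ is annihilated by the Hamiltonian $1-\ket\Psi\!\bra\Psi$. Let $\epsilon_*(E)$ be the infimum of the mean error $\bar\epsilon=N^{-1}\sum_i\epsilon_i$ over all such models with $E_i\le E$.

To state the result we need one constant. For $u\in\R^N$ let $\bar u$ be the mean and $V(u)=N^{-1}\sum_i(u_i-\bar u)^2$. Define
\begin{equation}
c_N=\inf\ e^{\max_iE_i(\Phi)}\sqrt{\E V(u)} .
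\label{eq:cN}
\end{equation}
The infimum runs over pure states $\Phi$ of $N$ clocks and a remainder, and over local POVMs whose outcomes $u_i$ are each uniform on $[0,1]$. This definition involves no system, Hamiltonian or metric.

\begin{theorem}\label{thm:time}
For every such history,
\begin{equation}
\lim_{E\to\infty}\frac{e^{E}\sqrt{\epsilon_*(E)}}{c_N\,\Delta H_S}=\int\sqrt{-g_{\mu\nu}\dot x^\mu\dot x^\nu}\;dt ,
\label{eq:time}
\end{equation}
and
\begin{equation}
\frac{1-1/N}{\sqrt{2\pi e}}\le c_N\le\sqrt{\frac{1-1/N}{12}} .
\label{eq:cbounds}
\end{equation}
\end{theorem}

The proof adapts the tiling idea of classical high-resolution quantization \cite{Zador} to entangled clocks.

\begin{proof}
Local Naimark dilations do not change entropies, so we take all readings to be projective. Equation~\eqref{eq:overlap} holds for $\psi_s$ with $|v|^2$ replaced by $(\Delta H_S)^2v^2$.

\emph{Step 1: bounds on $c_N$.} Unentangled clocks with independent uniform readings have $E_i=0$ and $\E V=(1-1/N)/12$. This is the upper bound.

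For the lower bound, let $u_i'$ be the mean of the readings other than $u_i$. Those readings prepare an ensemble of states of clock $i$ with average $\rho_i$. By (F3), (F1) and $h(u_i)=0$,
\[
E_i\ge I(u_i;u_i')\ge-h(u_i-u_i')\ge-\tfrac12\ln\big[2\pi e\,\E(u_i-u_i')^2\big].
\]
Now use $u_i-\bar u=(1-1/N)(u_i-u_i')$.

\emph{Step 2: attainability.} Fix an admissible $\Phi$, with reading operators $0\le U_i\le1$ and mean $\bar U$. Give each clock an additional $q$-level register and define
\begin{equation}
\Psi=\frac1{\sqrt q}\sum_{k=0}^{q-1}\ket k^{\otimes N}\otimes e^{-i(k+\bar U)\tau H_S/q}\,(\Phi\otimes\psi),
\qquad \theta_i=\frac{(k+u_i)\tau}{q}.
\end{equation}
Each $\theta_i$ is uniform. Given the readings, $S$ is in the state $\psi_{\bar\theta}$. Hence $\bar\epsilon\le(\tau\Delta H_S/q)^2\,\E V(u)$.

The reduced state of clock $i$ is the maximally mixed state of its register tensored with a finite mixture of the states
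\[
e^{-i\nu\tau U_i/(Nq)}\,\rho_i(\Phi)\,e^{i\nu\tau U_i/(Nq)} ,
\]
where $\nu$ runs over the eigenvalues of $H_S$, weighted as in $\psi$. Each of these states has entropy $E_i(\Phi)$ and tends to $\rho_i(\Phi)$ in trace norm as $q\to\infty$. The entropy of the mixture exceeds $E_i(\Phi)$ by the mutual information between the label $\nu$ and the clock, which tends to zero by (F4). Thus $E_i(\Psi)=\ln q+E_i(\Phi)+o(1)$.

For fixed $\zeta>0$, the choice $q=\lfloor e^{E-\max_iE_i(\Phi)-\zeta}\rfloor$ respects the budget when $E$ is large. Letting $\zeta\to0$ and optimizing over $\Phi$ gives
\[
\limsup_{E\to\infty} e^E\sqrt{\epsilon_*(E)}\le c_N\,\tau\,\Delta H_S .
\]

\emph{Step 3: small errors force agreement.} For the converse it is enough, by Step 2, to consider models with $E\to\infty$ and $\bar\epsilon=O(e^{-2E})$. Fix a large integer $q$ and divide $[0,\tau]$ into $q$ equal cells. Let $\G$ be the event that the cell indices of any two readings differ by at most one, and let $\beta=1-\Pr(\G)$.

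Off $\G$, some pair of readings is at least $\tau/q$ apart. By non-recurrence and compactness, $Q_j+Q_l$ for this pair exceeds a positive constant depending on $q$. Hence $\beta=O(e^{-2E})$ at fixed $q$.

On $\G$ all readings lie within $2\tau/q$ of each other. For $\bar P=N^{-1}\sum_jP_{\theta_j}$, Eq.~\eqref{eq:overlap} gives
\[
\|\bar P\|^2\le\tr\bar P^2=\frac1{N^2}\sum_{j,l}|\braket{\psi_{\theta_j}|\psi_{\theta_l}}|^2\le1-2(1-B/q^2)(\Delta H_S)^2\,V(\theta).
\]
Since $\bar\epsilon\ge\E(1-\|\bar P\|)$, we obtain
\begin{equation}
\bar\epsilon\ge(1-B/q^2)(\Delta H_S)^2\,\E[1_\G V(\theta)] .
\label{eq:agree}
\end{equation}

\emph{Step 4: conditioning on $\G$ costs little entanglement.} Let $\Phi$ be the normalized projection of $\Psi$ onto $\G$, with $S$ now counted in the remainder. Denote clock $i$ by $C$, and copy its cell index coherently into a $q$-level register $A$. This is a local isometry, so $\mathsf S(AC)=E_i$ and $\mathsf S(C)\le E_i+\ln q$.

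Next record whether $\G$ occurs in a new qubit. This isometry acts only on $A$ and the other clocks, so $\mathsf S(C)$ is unchanged. The resulting vector is within $\sqrt{2\beta}$ of the old vector with the qubit set to ``yes''. By (F4), $\mathsf S(A|C)$, and therefore $\mathsf S(AC)$, changes by $o(1)$. The new state of $AC$ is a mixture in which the reduced state of the copied $\Phi$ has weight $1-\beta$. Concavity and $\beta E\to0$ give
\begin{equation}
E_i(\Phi)\le\frac{E+o(1)}{1-\beta}=E+o(1).
\label{eq:conditioned}
\end{equation}

\emph{Step 5: restoring uniformity.} In $\Phi$ the reading $\theta_j$ has a continuous distribution function $F_j$ with $|F_j(s)-s/\tau|\le\beta$. The relabelled reading $u_j=F_j(\theta_j)$ is uniform on $[0,1]$, so $\Phi$ is admissible in Eq.~\eqref{eq:cN}. The function $\sqrt V$ is a seminorm bounded by the maximum norm. Equations~\eqref{eq:agree} and \eqref{eq:conditioned} therefore imply
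\[
c_N\le e^{E+o(1)}\left[\frac{\sqrt{\bar\epsilon}}{\tau\Delta H_S\sqrt{(1-\beta)(1-B/q^2)}}+\beta\right].
\]
Let $E\to\infty$, so that $e^E\beta\to0$, and then let $q\to\infty$. This gives $\liminf e^E\sqrt{\epsilon_*(E)}\ge c_N\tau\Delta H_S$.
\end{proof}

\subsection{Time dilation and cosmological expansion}

Inverting Eq.~\eqref{eq:time}, the infimum $E_*(\epsilon)$ of the entanglement budgets that allow mean error $\epsilon$ is
\begin{equation}
E_*(\epsilon)=\ln\frac{c_N\,\Delta H_S\,\tau}{\sqrt\epsilon}+o(1).
\end{equation}
For identical systems on two worldlines $A$ and $B$, the constant cancels:
\begin{equation}
\frac{\tau_A}{\tau_B}=\lim_{\epsilon\to0}\exp\big[E_*^A(\epsilon)-E_*^B(\epsilon)\big].
\label{eq:twins}
\end{equation}
This covers accelerated motion, radial infall with the rate \eqref{eq:sds}, and time-dependent metrics.

In a flat Friedmann--Lema\^itre--Robertson--Walker universe with scale factor $a(t)$, we have $\tau=\int\sqrt{1-a^2\dot{\mathbf x}^2}\,dt$. The cost of following a comoving, non-recurrent system therefore grows as the logarithm of the elapsed cosmic time. It does not saturate under exponential expansion, unlike the conformal time $\int dt/a$ adopted in Ref.~\cite{Ghasemi}.

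\section{Physical Limits and Interpretation}

\emph{Null limit.} As a segment approaches a null curve, $\tau\to0$ and the coefficient of $e^{-2E}$ in the optimal error vanishes. At $\tau=0$ the history is a single state and needs no entanglement. This gives an operational meaning to the absence of internal time for massless systems.

\emph{Role of interactions.} Step 2 in the proof of Theorem~\ref{thm:time} does not use non-recurrence, so it applies to a full period $\tau$ of a periodic system. For that history, Corollary~\ref{cor:equal} gives $e^E\sqrt{\bar\epsilon}\to(1-1/N)\sqrt{e/(8\pi)}\;\tau\Delta H_S$. When $N\ge5$, the upper bound in Eq.~\eqref{eq:cbounds} is strictly smaller than this coefficient. Interactions then improve on every non-interacting model, so the hypothesis \eqref{eq:constraint} cannot be removed from Theorem~\ref{thm:simplex}.

\emph{Ordinary history states.} The optimal states of Theorem~\ref{thm:time} may require nonlocal interactions, but its scaling is already reached by a history state with a global clock. Take $\tau^{-1/2}\int_0^\tau ds\,\ket s_R\ket{k(s)}^{\otimes N}\ket{\psi_s}$, where $k(s)$ is the index of the cell containing $s$ among $q$ equal cells. If each observer reports a uniformly random point of the indicated cell, then $E_i=\ln q$ and $e^{E_i}\sqrt{\epsilon_i}\le\tau\Delta H_S/\sqrt6$.

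\emph{Scope.} The laws are sharp as the errors tend to zero with $N$ and the history fixed. The metric and worldlines are classical inputs, so Eq.~\eqref{eq:time} recovers proper time from an entanglement cost but does not derive the geometry. Entanglement depends on the tensor factorization \cite{Trinity}, which is fixed here by who holds each clock. Solutions of the constraint that are not normalizable in this tensor product are not covered.

\section{Conclusion and Outlook}

Observers who share one emergent evolution through non-interacting clocks cannot all see it exactly. Their attainable errors are described by the simplex law, which yields the sharp sum rule \eqref{eq:sum} and replaces the assumed coherence relation of Ref.~\cite{Ghasemi} by Eq.~\eqref{eq:coherence}. It also turns the synchronization obstruction of Ref.~\cite{BaumannLock} into an optimal quantitative bound for normalizable states. In a general spacetime, the least entanglement needed to follow a history determines its proper duration, with Eq.~\eqref{eq:source} as a special case.

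The exact value of $c_N$ remains open. As $N\to\infty$ the bounds \eqref{eq:cbounds} tend to about $0.242$ and $0.289$, and the ratio \eqref{eq:twins} does not depend on this value. Other open problems are the trade-off at small entanglement and the extension to quantum worldlines and gravitational back-reaction.

\begin{thebibliography}{99}
\bibitem{PW} D.~N. Page and W.~K. Wootters, Phys. Rev. D \textbf{27}, 2885 (1983).
\bibitem{Ghasemi} A.~H. Ghasemi, \emph{Relational Emergent Time for Quantum System: A Multi-Observer, Gravitational, and Cosmological Framework}, arXiv:2512.15789.
\bibitem{SmithAhmadi} A.~R.~H. Smith and M. Ahmadi, Nat. Commun. \textbf{11}, 5360 (2020).
\bibitem{CastroRuiz} E. Castro-Ruiz, F. Giacomini, A. Belenchia, and \v C. Brukner, Nat. Commun. \textbf{11}, 2672 (2020).
\bibitem{Boette} A. Boette, R. Rossignoli, N. Gigena, and M. Cerezo, Phys. Rev. A \textbf{93}, 062127 (2016).
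\bibitem{HLM} A.-C. de la Hamette, S.~L. Ludescher, and M.~P. M\"uller, \emph{Entanglement-asymmetry correspondence for internal quantum reference frames}, arXiv:2112.00046.
\bibitem{Cepollaro} C. Cepollaro, A. Akil, P. Cie\'sli\'nski, A.-C. de la Hamette, and \v C. Brukner, \emph{The sum of entanglement and subsystem coherence is invariant under quantum reference frame transformations}, arXiv:2406.19448.
\bibitem{Hamette} A.-C. de la Hamette, \emph{Observer-Dependent Entropy and Diagonal R\'enyi Invariants in Quantum Reference Frames}, arXiv:2603.23598.
\bibitem{Garmier} S.~C. Garmier, L. Hausmann, and E. Castro-Ruiz, \emph{The Perspectives of Non-Ideal Quantum Reference Frames}, arXiv:2512.19343.
\bibitem{Giovanakis} A. Giovanakis, S.~C. Garmier, and A.-C. de la Hamette, \emph{Non-ideal quantum reference frames can provide more information than ideal ones}, arXiv:2612.29554.
\bibitem{BaumannLock} V. Baumann and M.~P.~E. Lock, \emph{Time delocalization and causality across temporal quantum reference frames}, arXiv:2603.08845.
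\bibitem{Chiribella} G. Chiribella, V. Giovannetti, L. Maccone, and P. Perinotti, \emph{Teleportation transfers only speakable quantum information}, arXiv:1008.0967.
\bibitem{HallWiseman} M.~J.~W. Hall and H.~M. Wiseman, Phys. Rev. X \textbf{2}, 041006 (2012); M.~J.~W. Hall, D.~W. Berry, M. Zwierz, and H.~M. Wiseman, arXiv:1111.0788.
\bibitem{Kay} A. Kay, D. Kaszlikowski, and R. Ramanathan, \emph{Optimal Cloning and Singlet Monogamy}, arXiv:0901.3626.
\bibitem{CoverThomas} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed. (Wiley, 2006).
\bibitem{BBM} W. Beckner, Ann. Math. \textbf{102}, 159 (1975); I. Bia\l ynicki-Birula and J. Mycielski, Commun. Math. Phys. \textbf{44}, 129 (1975).
\bibitem{Holevo} A.~S. Holevo, Probl. Inf. Transm. \textbf{9}, 177 (1973).
\bibitem{Winter} A. Winter, Commun. Math. Phys. \textbf{347}, 291 (2016); R. Alicki and M. Fannes, J. Phys. A \textbf{37}, L55 (2004).
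\bibitem{Rudnicki} \L. Rudnicki, S.~P. Walborn, and F. Toscano, Phys. Rev. A \textbf{85}, 042115 (2012).
\bibitem{Rojas} A. Rojas Gonz\'alez, J.~A. Vaccaro, and S.~M. Barnett, Phys. Lett. A \textbf{205}, 247 (1995).
\bibitem{Zador} P.~L. Zador, IEEE Trans. Inf. Theory \textbf{28}, 139 (1982).
\bibitem{Trinity} P.~A. H\"ohn, A.~R.~H. Smith, and M.~P.~E. Lock, Phys. Rev. D \textbf{104}, 066001 (2021).
\end{thebibliography}

\end{document}
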